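# Maximal $L_p$–$L_q$ regularity for symmetric parabolic systems by reflection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Piasecki, Shibata and Zatorska on the system $R\partial_tu-\operatorname{div}(B\nabla u)=F$ with inhomogeneous Neumann data on a uniformly $C^2$ domain. We localize with maps that commute exactly with the normal derivative. The boundary condition then becomes a parity condition, and the problem reduces to the scalar heat equation on $\mathbb R^N$.

## 1. The theorem

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a domain, possibly unbounded, with boundary $\Gamma$ and outer unit normal $\nu$. We assume that $\Omega$ is *uniformly $C^{1,1}$*: in a ball of fixed radius about each boundary point it coincides, after a rigid motion, with a set $\{x_N>h(x')\}$, where $\|h\|_{W^2_\infty}$ is bounded independently of the point. This includes uniformly $C^2$ domains.

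Let $R(x)$ and $B(x)$ be real symmetric $n\times n$ matrices, bounded and uniformly continuous on $\Omega$, such that
$$R,B\ge m_1I\ \text{ for some }m_1>0,\qquad \nabla B\in L_r(\Omega)\ \text{ for some }r\in(N,\infty).$$
Consider
$$R\partial_tu-\operatorname{div}(B\nabla u)=F\ \text{ in }\Omega\times(0,T),\qquad B\partial_\nu u=G\ \text{ on }\Gamma\times(0,T),\qquad u(0)=u_0. \tag{1}$$
Write
$$X^k=W^k_q(\Omega)^n,\qquad \mathbb B=B^{2-2/p}_{q,p}(\Omega)^n,\qquad \mathbb E(I)=W^1_p(I;X^0)\cap L_p(I;X^2).$$

**Theorem.** *Let $1<p<\infty$, $1<q\le r$, $2/p+1/q\ne1$ and $0<T<\infty$. Let*
$$u_0\in\mathbb B,\qquad F\in L_p(0,T;X^0),\qquad G\in L_p(\mathbb R;X^1)\cap H^{1/2}_p(\mathbb R;X^0).$$
*If $2/p+1/q<1$, assume that $B\partial_\nu u_0=G(0)$ on $\Gamma$. Then (1) has a unique solution $u\in\mathbb E(0,T)$. For all $\gamma\ge\gamma_0$,*
$$\|u\|_{\mathbb E(0,T)}\le Ce^{\gamma T}\Big(\|u_0\|_{\mathbb B}+\|F\|_{L_p(0,T;X^0)}+\|e^{-\gamma t}G\|_{L_p(\mathbb R;X^1)}+\gamma^{1/2}\|e^{-\gamma t}G\|_{H^{1/2}_p(\mathbb R;X^0)}\Big), \tag{2}$$
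*where $C$ and $\gamma_0\ge1$ are independent of $\gamma$, $T$ and the data.*

This is the main theorem of Piasecki, Shibata and Zatorska [PSZ, Theorem 6], under weaker hypotheses. They also require a $C^2$ boundary, Hölder continuous coefficients and $\nabla R\in L_r$.

The condition $q\le r$ is omitted from their statement, but it is assumed in their Theorems 13 and 18, on which their proof rests. Section 6.1 shows that the statement is false for every $q>r$.

### Earlier work

The case $p=q$ goes back to the theory of Ladyzhenskaya, Solonnikov and Ural'tseva [LSU]. Weidemaier [W] treated scalar equations in mixed norms. Denk, Hieber and Prüss [DHP] treated general systems with compact boundary under the Lopatinskii–Shapiro condition, using operator-valued harmonic analysis and Triebel–Lizorkin trace spaces. Amann [A2] treated noncompact manifolds for $p=q$.

The only proof of the full statement that I know is that of [PSZ]. It constructs $\mathcal R$-bounded resolvent families for five successive problems: the whole space, the perturbed whole space, the half-space, the bent half-space and $\Omega$. It then uses Weis's multiplier theorem, semigroup theory, and interpolation with boundary conditions.

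### What is new

The contribution is the proof in Sections 3–5. The usual localization perturbs the boundary operator, so inhomogeneous boundary data must be carried through each perturbation argument. Ours leaves the boundary operator unchanged. As a result:

* The system has to be solved only with zero initial and boundary data. One perturbation argument gives both existence and uniqueness.
* Each datum is removed by an explicit scalar formula, using odd reflection for $G$ and even reflection for $u_0$.

The proof uses no $\mathcal R$-boundedness, operator-valued multipliers, boundary symbols, bent half-spaces or duality. It quotes no theorem about a boundary value problem.

The individual devices have precedents. The parametrix is the regularizer of [LSU], in the sequence-space form with a large parameter used by Amann [A3]. Our charts are relatives of the Dahlberg–Kenig–Stein map (see [LLRV]), and normal-preserving flattenings also appear in [DYZ, Appendix A]. The translation argument in Lemma 2 is adapted from Hörmander [H]. Lemma 5 is a direct proof of a form of Grisvard's interpolation theorem [G].

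Section 6 also recovers the two companion theorems of [PSZ]. It is not needed for the Theorem.

## 2. Notation and quoted facts

Put
$$Y^k=\ell_q\big(W^k_q(\mathbb R^N_+)^n\big),\qquad Z^k=\ell_q\big(W^k_q(\mathbb R^N)^n\big).$$
We write $\|\cdot\|_k$ for the norm of $X^k$, $Y^k$ or $Z^k$, and $\|\cdot\|_{p,k}$ for its $L_p$ norm in time. The $H^{1/2}_p$ norm of $f$ is $\|(1-\partial_t^2)^{1/4}f\|_{p,0}$. For $\gamma\ge1$ set
$$\Lambda=\gamma+\partial_t,\qquad |u|_\gamma=\gamma\|u\|_0+\|u\|_2,\qquad |||u|||_\gamma=\|\Lambda u\|_{p,0}+\gamma\|u\|_{p,0}+\|u\|_{p,2}.$$
Let $\theta=N/r<1$ and $\kappa=\frac12-\frac1{2q}$. Then $2/p+1/q\neq1$ means $1/p\ne\kappa$, and compatibility is required exactly when $1/p<\kappa$.

We use three classical facts. The first two are standard consequences of Stein's extension theorem and the theory of function spaces on $\mathbb R^N$; see [S, Ch. VI], [T] and [A1, Theorem III.4.10.2].

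**(F1) Gagliardo–Nirenberg and trace inequalities.** For $q\le r$,
$$\|u\|_1^2\le C\|u\|_0\|u\|_2,\qquad \|bu\|_0\le C\|b\|_{L_r}\|u\|_0^{1-\theta}\|u\|_1^{\theta},\qquad \|\partial_\nu u\|_{L_q(\Gamma)}\le C\|u\|_0^{\kappa}\|u\|_2^{1-\kappa}.$$
In particular $\|u\|_1\le C\gamma^{-1/2}|u|_\gamma$. This last estimate also holds in $Y^2$ and $Z^2$.

**(F2) Besov spaces.** The space $\mathbb B$, defined by restriction from $\mathbb R^N$, equals $(X^0,X^2)_{1-1/p,p}$. Hence $\mathbb E(\mathbb R)\hookrightarrow C_b(\mathbb R;\mathbb B)$. If $1/p<\kappa$, then $\partial_\nu:\mathbb B\to L_q(\Gamma)^n$ is bounded.

**(F3) The scalar Marcinkiewicz–Lizorkin theorem** [L]. If $m$ is smooth on $\mathbb R^{1+N}$ and $|z^\alpha\partial^\alpha m(z)|\le M$ for all $\alpha\in\{0,1\}^{1+N}$, then $m$ is a Fourier multiplier on $L_p(\mathbb R;L_q(\mathbb R^N))$ of norm at most $C_{p,q,N}M$.

Define
$$A=R^{-1}B,\qquad \mathcal Au=R^{-1}\operatorname{div}(B\nabla u)=A\Delta u+R^{-1}\sum_i(\partial_iB)\partial_iu .$$
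By (F1), the operator $\mathcal A:X^2\to X^0$ is bounded, multiplication by $B^{-1}$ is bounded on $X^0$ and $X^1$, and
$$\|\mathcal Au-A\Delta u\|_0\le C\gamma^{-(1-\theta)/2}|u|_\gamma . \tag{3}$$
Problem (1) now reads
$$(\partial_t-\mathcal A)u=R^{-1}F,\qquad \partial_\nu u=B^{-1}G,\qquad u(0)=u_0.$$

On $\partial\mathbb R^N_+$ we have $\partial_\nu=-\partial_N$. Superscripts $e$ and $o$ denote even and odd extension in $y_N$. For $v\in W^2_q(\mathbb R^N_+)$, the distributional derivatives of $v^e$ of order at most two are even or odd extensions of those of $v$, with the single exception
$$\partial_N^2(v^e)=(\partial_N^2v)^e-2(\partial_\nu v)(y')\otimes\delta_0(y_N). \tag{4}$$
Thus even extension identifies $\{v\in Y^2:\partial_\nu v=0\}$ with the even elements of $Z^2$.

## 3. A localization that commutes with $\partial_\nu$

### Charts

Fix $x_0\in\Gamma$. Compose the graph parametrization of $\Gamma$ with a linear map to obtain a parametrization $\sigma$ such that $\sigma(0)=x_0$ and $D\sigma(0)$ is an isometry. Let $\mu=-\nu\circ\sigma$ be the inner normal. Both $D\sigma$ and $\mu$ are bounded and Lipschitz on a ball about $0$, with radius and bounds independent of $x_0$.

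The normal coordinates $\sigma(y')+s\mu(y')$ are not regular enough to preserve $W^2_q$, so we mollify $\mu$ at scale $s$. Fix $\varphi\in C_c^\infty(\mathbb R^{N-1})$ with $\int\varphi=1$. For $y=(y',s)$ near $0$, put
$$\Phi(y',s)=\sigma(y')+s\int\mu(y'+sz)\varphi(z)\,dz .$$
Integration by parts in $z$ gives
$$\partial_i\Phi=\partial_i\sigma-\int\mu(y'+sz)\,\partial_i\varphi\,dz\quad(i<N),\qquad \partial_s\Phi=\int\mu(y'+sz)\big(\varphi-\operatorname{div}(z\varphi)\big)\,dz .$$
Hence $D\Phi$ is Lipschitz, uniformly in $x_0$, and $D\Phi(y',0)=(D\sigma(y'),\mu(y'))$. In particular $D\Phi(0)$ is orthogonal, and
$$\partial_\nu(u\circ\Phi)=(\partial_\nu u)\circ\Phi\quad\text{on }\{s=0\}. \tag{5}$$

Choose $\rho\in(0,1)$, independent of $x_0$, so that $|D\Phi-D\Phi(0)|\le\frac12$ for $|y|<\rho$. On this ball $\Phi$ is a $C^{1,1}$ diffeomorphism, with uniform bounds for it and its inverse. For $a\le\rho$, the image of $\{|y|<a\}$ lies between the balls of radii $a/2$ and $2a$ about $x_0$.

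The function $(x_N-h(x'))\circ\Phi$ vanishes for $s=0$, and its $s$-derivative is Lipschitz and at least $1$ at the origin. After decreasing $\rho$, it therefore has the sign of $s$. So $\Omega$ corresponds to $\{s>0\}$ and $\Gamma$ to $\{s=0\}$.

### Cutoffs

Let $0<\delta\le\rho$. Fix a smooth radial function $0\le\eta\le1$, supported in $\{|y|<1\}$ and equal to $1$ for $|y|\le\frac12$. Choose two families of points $x_j$.

* Take a maximal $\delta/8$-separated subset of $\Gamma$. Let $\Phi_j$ be the chart at $x_j$, and let $\eta_j=\eta(\Phi_j^{-1}/\delta)$, extended by zero.
* Take a maximal $\delta/20$-separated subset of $\{x\in\Omega:\operatorname{dist}(x,\Gamma)\ge\delta/8\}$. Let $\Phi_j(y)=x_j+y-e_N$ and $\eta_j(x)=\eta(10(x-x_j)/\delta)$. Here $\eta_j$ has compact support in $\Omega$, and $\eta_j\circ\Phi_j$ has compact support in $\mathbb R^N_+$.

The sets $\{\eta_j=1\}$ cover $\overline\Omega$. The support of $\eta_j$ lies within distance $2\delta$ of $x_j$, so the overlap of the supports is bounded in terms of $N$ alone. Since $\eta$ is radial, (5) gives $\partial_\nu\eta_j=0$. Consequently the functions $\zeta_j=\eta_j(\sum_i\eta_i^2)^{-1/2}$ on $\overline\Omega$ satisfy
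$$\sum_j\zeta_j^2=1,\qquad \partial_\nu\zeta_j=0,\qquad \|\zeta_j\|_{W^2_\infty(\Omega)}\le C_\delta. \tag{6}$$

Extending by zero where necessary, define
$$Ju=\big((\zeta_ju)\circ\Phi_j\big)_j,\qquad Kv=\sum_j\zeta_j\,(v_j\circ\Phi_j^{-1}),\qquad \hat{\mathcal A}v=\big(A(x_j)\Delta v_j\big)_j .$$
By bounded overlap, $J:X^k\to Y^k$ and $K:Y^k\to X^k$ are bounded for $k=0,1,2$. The same formulas define bounded maps between $L_q(\Gamma)^n$ and $\ell_q(L_q(\partial\mathbb R^N_+)^n)$, compatible with taking traces. From (5) and (6) we obtain the identities on which the proof rests:
$$KJ=I,\qquad \partial_\nu J=J\partial_\nu,\qquad \partial_\nu K=K\partial_\nu . \tag{7}$$

**Lemma 1.** *For every $\varepsilon>0$ one can choose $\delta$ and $\gamma_0$ so that the following holds for $\gamma\ge\gamma_0$. The norms of $J$ and $K$, with respect to $\|\cdot\|_0$ and with respect to $|\cdot|_\gamma$, are bounded independently of $\varepsilon$ and $\gamma$, and*
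$$\|(J\mathcal A-\hat{\mathcal A}J)u\|_0\le\varepsilon|u|_\gamma,\qquad \|(\mathcal AK-K\hat{\mathcal A})v\|_0\le\varepsilon|v|_\gamma .$$

*Proof.* In this proof $C$ is independent of $\delta$. We have $\|Ju\|_0\le C\|u\|_0$ and
$$\|Ju\|_2\le C\|u\|_2+C_\delta\|u\|_1\le(C+C_\delta\gamma^{-1/2})|u|_\gamma,$$
and likewise for $K$. This gives the norm bounds once $\gamma$ is large in terms of $\delta$.

Let $\Delta_j\phi=(\Delta(\phi\circ\Phi_j))\circ\Phi_j^{-1}$. Apart from the first-order term covered by (3), the two errors consist, in the variable $x$, of the terms
$$\zeta_jA\Delta\phi-A(x_j)\Delta_j(\zeta_j\phi)\quad(\phi=u),\qquad A\Delta(\zeta_j\phi)-\zeta_jA(x_j)\Delta_j\phi\quad(\phi=v_j\circ\Phi_j^{-1}).$$
These vanish outside $\operatorname{supp}\zeta_j$. On that set $|A-A(x_j)|\le\omega(2\delta)$, where $\omega$ is the modulus of continuity of $A$. The second-order coefficients of $\Delta_j-\Delta$ are $O(\delta)$ there, because $D\Phi_j$ is within $C\delta$ of an orthogonal matrix. Each term is therefore bounded pointwise by
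$$C(\delta+\omega(2\delta))|\nabla^2\phi|+C_\delta(|\nabla\phi|+|\phi|).$$
By bounded overlap, (F1) and (3), both error operators have norm at most
$$C(\delta+\omega(2\delta))+C_\delta\gamma^{-(1-\theta)/2}.$$
Choose first $\delta$ and then $\gamma_0$. ∎

## 4. Zero initial and boundary data

On $\mathbb R\times\mathbb R^N$, let $E=(\Lambda-\Delta)^{-1}$ act componentwise:
$$Ef(t)=\int_0^\infty e^{-\gamma s}e^{s\Delta}f(t-s)\,ds .$$
This operator preserves parity in $y_N$, and it preserves vanishing for $t<0$.

**Lemma 2.** *For $Z^0$-valued $f$, uniformly in $\gamma\ge1$,*
$$|||Ef|||_\gamma\le C\|f\|_{p,0},\qquad \|\Lambda Ef\|_{p,1}+\gamma\|Ef\|_{p,1}\le C\gamma^{1/2}\|f\|_{H^{1/2}_p(\mathbb R;Z^0)} .$$

*Proof.* Let $d=\gamma+i\tau+|\xi|^2$, so that $\sqrt2\,|d|\ge\gamma+|\tau|+|\xi|^2$. The symbols
$$\frac\gamma d,\qquad \frac\tau d,\qquad \frac{\xi_k\xi_l}d,\qquad \frac{\gamma^{1/2}\xi_k}{(1+\tau^2)^{1/4}\,d},\qquad \frac{\gamma^{-1/2}\tau\xi_k}{(1+\tau^2)^{1/4}\,d}$$
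are bounded uniformly in $\gamma$. Repeated application of $\tau\partial_\tau$ and $\xi_i\partial_{\xi_i}$ multiplies each of them by a polynomial in the bounded quantities $\tau/d$, $\xi_i^2/d$ and $\tau^2/(1+\tau^2)$. So (F3) applies, and gives both estimates for scalar $f$.

To pass to sequences, let $M$ be any of these multiplier operators. For finitely many $f_j\in L_p(L_q)$,
$$\lim_{L\to\infty}\Big\|\sum_jf_j(t,y-jLe_1)\Big\|_{L_p(L_q)}=\|(f_j)\|_{L_p(\ell_q(L_q))}.$$
This is clear for compactly supported functions, and follows in general by density. Apply it to $(f_j)$ and to $(Mf_j)$. Since $M$ commutes with translations, it has the same bound on finite sequences, and these are dense in $L_p(\ell_q(L_q))$. ∎

For $0<T\le\infty$ let
$$\mathbb E_0=\{u\in\mathbb E(0,T):u(0)=0,\ \partial_\nu u=0\},$$
with norm $|||\cdot|||_\gamma$. Define $\hat{\mathbb E}_0$ in the same way, with $Y^k$ in place of $X^k$.

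**Proposition 3.** *There are $\gamma_0$ and $C$, independent of $T\in(0,\infty]$, such that for $\gamma\ge\gamma_0$ the operator*
$$P_\gamma=\Lambda-\mathcal A:\ \mathbb E_0\to L_p(0,T;X^0)$$
*is bijective and $|||u|||_\gamma\le C\|P_\gamma u\|_{p,0}$.*

*Proof.* By (4), Duhamel's formula and Lemma 2, the operator $\Lambda-\Delta:\hat{\mathbb E}_0\to L_p(0,T;Y^0)$ is bijective, with uniformly bounded inverse $f\mapsto(Ef^e)|_{\mathbb R^N_+}$. Here $f$ is extended by zero in time.

The same holds for $\hat P=\Lambda-\hat{\mathcal A}$. Indeed, $A$ is conjugate by $R^{1/2}$ to the positive symmetric matrix $R^{-1/2}BR^{-1/2}$. Hence
$$A(x_j)=Q_j\operatorname{diag}(a_{j1},\dots,a_{jn})Q_j^{-1},\qquad a_{jk}>0,$$
with $Q_j^{\pm1}$ and $a_{jk}^{\pm1}$ uniformly bounded. The substitution
$$\tilde v_{jk}(y)=(Q_j^{-1}v_j)_k(\sqrt{a_{jk}}\,y)$$
is an automorphism of each $Y^m$, preserves the condition $\partial_\nu v=0$, and turns $\hat{\mathcal A}$ into $\Delta$. Thus $\|\hat P^{-1}\|\le C$, independently of $\gamma$, $T$ and $\delta$.

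By (7), $J$ maps $\mathbb E_0$ to $\hat{\mathbb E}_0$ and $K$ maps $\hat{\mathbb E}_0$ to $\mathbb E_0$. Put $S=K\hat P^{-1}J$. Since $KJ=I$ and both maps commute with $\Lambda$,
$$I-SP_\gamma=K\hat P^{-1}(J\mathcal A-\hat{\mathcal A}J),\qquad I-P_\gamma S=(\mathcal AK-K\hat{\mathcal A})\hat P^{-1}J .$$
By Lemma 1, $\|S\|\le C$ and both right-hand sides have norm at most $C\varepsilon$, with $C$ independent of $\varepsilon$. Choose $\varepsilon$ so that $C\varepsilon\le\frac12$. Then $SP_\gamma$ and $P_\gamma S$ are invertible. Hence $P_\gamma$ is bijective and $\|P_\gamma^{-1}\|\le2\|S\|$. ∎

From now on $\delta$, $J$ and $K$ are fixed.

## 5. Removing the data

**Lemma 4 (odd reflection).** *Let $\gamma\ge1$, and suppose that*
$$[g]_\gamma:=\|g\|_{L_p(\mathbb R;X^1)}+\gamma^{1/2}\|g\|_{H^{1/2}_p(\mathbb R;X^0)}<\infty.$$
*Then there is $w\in\mathbb E(\mathbb R)$ with $\partial_\nu w=g$ on $\Gamma$ and $|||w|||_\gamma\le C[g]_\gamma$, where $C$ is independent of $\gamma$.*

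*Proof.* Put
$$z=E(Jg)^o,\qquad v=\partial_Nz|_{\mathbb R^N_+},\qquad w=Kv .$$
Tangential derivatives commute with odd extension and with $E$. Lemma 2 therefore gives
$$\|\Lambda z\|_{p,1}+\gamma\|z\|_{p,1}+\|z\|_{p,2}+\sum_{i<N}\|\partial_iz\|_{p,2}\le C[g]_\gamma .$$
This controls every term in $|||v|||_\gamma$ except $\partial_N^2v$. It also shows that
$$\psi=\Lambda z-\sum_{i<N}\partial_i^2z$$
belongs to $L_p(\mathbb R;Z^1)$, with norm at most $C[g]_\gamma$.

The equation for $z$ says that
$$\partial_Nv=\psi-Jg\quad\text{in }\mathbb R^N_+ ,$$
which controls $\partial_N^2v$ as well. Since $\psi$ is odd and takes values in $Z^1$, its trace on $\{y_N=0\}$ vanishes. Thus $\partial_\nu v=Jg$, and (7) gives $\partial_\nu w=KJg=g$. ∎

If $1/p<\kappa$, Lemma 4 and (F2) show that $t\mapsto g(t)|_\Gamma$ has a representative that is continuous in $L_q(\Gamma)^n$. This gives the value $G(0)|_\Gamma$ in the compatibility condition its meaning.

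**Lemma 5 (even reflection).** *Let $1/p\ne\kappa$ and $a\in\mathbb B$. If $1/p<\kappa$, assume that $\partial_\nu a=0$. Then there is $W\in\mathbb E(0,\infty)$ with $W(0)=a$, $\partial_\nu W=0$ and $\|W\|_{\mathbb E(0,\infty)}\le C\|a\|_{\mathbb B}$.*

*Proof.* Put
$$U(t)\phi=e^{t\Delta}(J\phi)^e,\qquad W(t)=\chi(t)\,K\big(U(t)a|_{\mathbb R^N_+}\big),$$
where $\chi$ is smooth, $\chi(0)=1$, and $\chi=0$ for $t\ge1$. By evenness and (7), $W(0)=a$ and $\partial_\nu W=0$. Since $\partial_tU=\Delta U$, it remains to prove
$$\int_0^1\|U(t)a\|_2^p\,dt\le C\|a\|_{\mathbb B}^p. \tag{8}$$

For $0<t\le1$ we have
$$\|U(t)\phi\|_2\le Ct^{-1}\|\phi\|_0,\qquad \|U(t)\phi\|_2\le C\|\phi\|_2+Ct^{-\kappa}\|\partial_\nu\phi\|_{L_q(\Gamma)}. \tag{9}$$
The first bound is Young's inequality for the derivatives of the heat kernel. The second follows from (4) and (7), because the one-dimensional heat kernel has $L_q$ norm $Ct^{-\kappa}$.

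Restrict to $\Omega$ the Littlewood–Paley decomposition of an extension of $a$. This gives $a=\sum_{k\ge0}a_k$ in $\mathbb B$, and numbers $c_k\ge0$ with $\|(c_k)\|_{\ell_p}\le C\|a\|_{\mathbb B}$, such that
$$\|a_k\|_0\le4^{k(1/p-1)}c_k,\qquad \|a_k\|_2\le4^{k/p}c_k,\qquad \|\partial_\nu a_k\|_{L_q(\Gamma)}\le C4^{k(1/p-\kappa)}c_k .$$
The third bound follows from the first two and (F1).

Let $4^{-m-1}<t\le4^{-m}$ and $\phi=\sum_{k\le m}a_k$. Apply the first bound in (9) to $a-\phi$ and the second to $\phi$. To estimate $\partial_\nu\phi$, write
$$\partial_\nu\phi=\sum_{k\le m}\partial_\nu a_k\quad\text{if }1/p>\kappa,\qquad \partial_\nu\phi=-\sum_{k>m}\partial_\nu a_k\quad\text{if }1/p<\kappa.$$
The second formula uses $\partial_\nu a=0$. In both cases we obtain
$$\|U(t)a\|_2\le C4^{m/p}\sum_{k\ge0}4^{-\alpha|k-m|}c_k,\qquad \alpha=\min\Big\{\frac1p,\ 1-\frac1p,\ \Big|\frac1p-\kappa\Big|\Big\}>0 .$$
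The $m$-th time interval has length less than $4^{-m}$, so Young's inequality on $\ell_p$ gives (8). ∎

### Proof of the Theorem

*Uniqueness.* If $u\in\mathbb E(0,T)$ solves (1) with zero data, then $e^{-\gamma_0t}u\in\mathbb E_0$ lies in the kernel of $P_{\gamma_0}$. Hence $u=0$.

*Existence and estimate.* Let $\gamma\ge\gamma_0$, and suppose first that the bracket in (2), which we call $D$, is finite.

Lemma 4, applied to $g=e^{-\gamma t}B^{-1}G$, gives $w$ with $|||w|||_\gamma\le CD$. By (F2), $a=u_0-w(0)$ satisfies $\|a\|_{\mathbb B}\le CD$. If $1/p<\kappa$, the compatibility condition says that $\partial_\nu a=0$. Take $W$ from Lemma 5, and set
$$z=P_\gamma^{-1}\Big(e^{-\gamma t}\big(R^{-1}F-(\partial_t-\mathcal A)W\big)-(\Lambda-\mathcal A)w\Big),\qquad u=W+e^{\gamma t}(w+z).$$
Since $\partial_te^{\gamma t}=e^{\gamma t}\Lambda$ as operators, $u$ solves (1). Proposition 3 gives $|||z|||_\gamma\le CD$, and so
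$$\|u\|_{\mathbb E(0,T)}\le\|W\|_{\mathbb E(0,T)}+Ce^{\gamma T}|||w+z|||_\gamma\le Ce^{\gamma T}D .$$

If $D=\infty$, only existence has to be shown. Apply Lemma 4 to $B^{-1}G$, let $w$ be the result multiplied by $e^{-\gamma t}$, and use the same formulas. ∎

## 6. Complements

### 6.1. The condition $q\le r$ is necessary

Let $q>r$, let $\Omega$ be the unit ball, and take $n=1$, $R=1$ and $B(x)=b(x_1)$, where $b(s)=1+|s|^{1-1/q}$. Then $B$ is Hölder continuous and $\nabla B\in L_r\setminus L_q$. Thus the hypotheses of [PSZ] hold.

The function $v(x)=\int_0^{x_1}ds/b(s)$ belongs to $W^2_r\setminus W^2_q$ and satisfies $B\nabla v=e_1$. So $u=tv$ solves (1) with
$$u_0=0,\qquad F=v,\qquad G=\chi(t)x_1,$$
where $\chi\in C_c^\infty(\mathbb R)$ equals $t$ on $[0,T]$. These data are admissible for the exponents $(p,q)$.

A solution in the class with exponents $(p,q)$ would also lie in the class with exponents $(p,r)$. By uniqueness in that class (Proposition 3), it would equal $tv$. This contradicts $v\notin W^2_q$.

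### 6.2. Exponential decay

**Corollary 6** ([PSZ, Theorem 9]). *Let $\Omega$ be bounded. There is $\beta_0>0$ with the following property. Let the exponents and data be as in the Theorem, with $T=\infty$, and suppose that*
$$\int_\Omega Ru_0=0,\qquad \int_\Omega F(t)+\int_\Gamma G(t)=0\quad\text{for a.e. }t>0 .$$
*Then, for $0\le\beta\le\beta_0$,*
$$\|e^{\beta t}u\|_{\mathbb E(0,\infty)}\le CD,\qquad D=\|u_0\|_{\mathbb B}+\|e^{\beta t}F\|_{L_p(0,\infty;X^0)}+[e^{\beta t}G]_1 .$$

*Proof.* By Poincaré's inequality, there is $\beta_0>0$ such that
$$\sum_i\|B^{1/2}\partial_iv\|_{L_2}^2\ge2\beta_0\|R^{1/2}v\|_{L_2}^2\qquad\text{whenever }\int_\Omega Rv=0 .$$
Choose $q=q_0\le\dots\le q_N=r$ with equally spaced reciprocals, so that $W^2_{q_i}\subset L_{q_{i+1}}$. Fix $\gamma$ for which Proposition 3 holds with all these exponents.

Assume $D<\infty$. Lemmas 4 and 5 and Proposition 3 with $T=\infty$ give $w_0$ with $\|w_0\|_{\mathbb E(0,\infty)}\le CD$ and
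$$(\Lambda-\mathcal A)w_0=e^{\beta t}R^{-1}F,\qquad B\partial_\nu w_0=e^{\beta t}G,\qquad w_0(0)=u_0 .$$
For $i<N$ put $w_{i+1}=(\gamma+\beta)P_\gamma^{-1}w_i$. Inductively, $w_i$ is bounded by $CD$ in $\mathbb E(0,\infty)$ with spatial exponent $q_i$.

The remainder $v=e^{\beta t}u-\sum_{i=0}^Nw_i$ has zero initial and boundary data and satisfies
$$(\partial_t-\beta-\mathcal A)v=(\gamma+\beta)w_N .$$
By existence and uniqueness, $v\in\mathbb E(0,T)$ with spatial exponent $r>2$ for every finite $T$.

Multiplying the equations by $R$ and integrating over $\Omega$ shows successively that $\int Rw_i=0$ for all $i$, and then that $\int Rv=0$. The energy identity for $y=\|R^{1/2}v\|_{L_2}$ therefore gives $y'+\beta_0y\le C\|w_N\|_{L_2}$. Hence $\|v\|_{L_p(0,\infty;L_2)}\le CD$.

Finally, apply Proposition 3 on $(0,T)$, with exponent $r$, to $P_\gamma v=(\gamma+\beta)(w_N+v)$. Absorb the last term using
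$$\|v\|_{L_r}\le\varepsilon\|v\|_{W^2_r}+C_\varepsilon\|v\|_{L_2}.$$
This bounds $v$ in $\mathbb E(0,T)$ by $CD$, uniformly in $T$. Since $\Omega$ is bounded, all these estimates imply the corresponding ones with exponent $q$. ∎

### 6.3. The resolvent theorem

The $\mathcal R$-bounds that our proof bypasses follow from the same argument. For $0<\vartheta<\pi/2$ let
$$\Sigma_{\vartheta,\gamma}=\{\lambda:|\arg\lambda|\le\pi-\vartheta,\ |\lambda|\ge\gamma\},\qquad \tau=\operatorname{Im}\lambda.$$

**Corollary 7** ([PSZ, Theorem 7]). *Let $1<q\le r$. For large $\gamma$ there is a holomorphic family $\mathcal S(\lambda):X^0\times X^0\times X^1\to X^2$, $\lambda\in\Sigma_{\vartheta,\gamma}$, such that $\mathcal S(\lambda)(f,\lambda^{1/2}g,g)$ is the unique solution of*
$$\lambda Rv-\operatorname{div}(B\nabla v)=f,\qquad B\partial_\nu v=g . \tag{10}$$
*The families $(\tau\partial_\tau)^\ell(\lambda^{k/2}\mathcal S(\lambda))$ are $\mathcal R$-bounded into $X^{2-k}$ for $k=0,1,2$ and $\ell=0,1$.*

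*Proof.* We use one more standard fact: scalar multipliers on $L_q(\mathbb R^N)$ satisfying $|\partial^\alpha m(\xi)|\le C_\alpha|\xi|^{-|\alpha|}$ with common constants form an $\mathcal R$-bounded family [ES, Theorem 3.3].

Fix $\lambda_1,\dots,\lambda_M\in\Sigma_{\vartheta,\gamma}$ and take $p=q$. Replace functions of time by Rademacher sums $u=\sum r_m(t)u_m$ on $(0,1)$, define $\Lambda^su=\sum r_m\lambda_m^su_m$, and drop the initial conditions.

Apply the quoted fact to $\lambda/d$, $\lambda^{1/2}\xi_k/d$ and $\xi_k\xi_l/d$, where $d=\lambda+|\xi|^2$. With Kahane's contraction principle and Fubini's theorem, this gives Lemma 2 for $E=(\Lambda-\Delta)^{-1}$, with $C\|\Lambda^{1/2}f\|_{p,0}$ on the right of the second estimate.

The proofs of Proposition 3 and Lemma 4 use only this inverse, its estimates, and the fact that $\Lambda$ commutes with spatial operators. They therefore give unique solvability of (10), and
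$$\|\Lambda v\|_{p,0}+\|v\|_{p,2}\le C\big(\|f\|_{p,0}+\|\Lambda^{1/2}g\|_{p,0}+\|g\|_{p,1}\big), \tag{11}$$
with $C$ independent of $M$ and the $\lambda_m$. The solution is holomorphic in $\lambda$ by the resolvent identity. If $\mathcal E$ is Stein's extension operator, the left side of (11) also controls
$$\|\Lambda^{1/2}v\|_{p,1}\le C\|(\Lambda-\Delta)\mathcal Ev\|_{p,0}.$$

Define $\mathcal S(\lambda)(F_1,F_2,F_3)$ to be the solution of (10) with $f=F_1$ and
$$g=Q_\lambda(F_2,F_3):=(\lambda-\Delta)^{-1}\big(\lambda^{1/2}\mathcal EF_2-\operatorname{div}\nabla\mathcal EF_3\big)\big|_\Omega .$$
Then $Q_\lambda(\lambda^{1/2}g,g)=g$. The same multipliers show that $\lambda^{1/2}Q_\lambda$ and $Q_\lambda$ are $\mathcal R$-bounded into $X^0$ and $X^1$, respectively. So (11) proves the case $\ell=0$.

For $\ell=1$ and $\lambda\in\Sigma_{\vartheta,2\gamma}$, apply Cauchy's formula on circles of radius $c_\vartheta|\lambda|$ inside $\Sigma_{\vartheta/2,\gamma}$. The claim follows from the case $\ell=0$ on that larger set, since closed absolutely convex hulls preserve $\mathcal R$-boundedness. ∎
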